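# A short proof of the characterization of normal operators similar to irreducible operators in a factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Shi and Yang characterized the normal operators in a factor with separable predual that are similar to irreducible operators. Their proof uses the generator theory of factors and Popa's irreducible hyperfinite subfactors, and it distinguishes cases by type. We give a short proof of the full theorem that uses only textbook facts and treats all types at once. The similarity is a single unipotent $3\times3$ operator matrix.

## 1. Introduction

Throughout, $M$ is a factor with separable predual, represented on a separable Hilbert space $H$. An operator $T\in M$ is *irreducible* if $\{T,T^*\}'\cap M=\mathbb C1$. Equivalently, $0$ and $1$ are the only projections of $M$ that commute with $T$. Similarity means conjugation by an invertible element of $M$, and $R(T)$ is the range projection of $T$.

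**Theorem** (Ma–Shi–Yang [MSY, Theorem 1.2]). *Suppose $\dim M>4$. A normal operator $N\in M$ is similar to an irreducible operator if and only if*

1. *$R(\lambda-N)\succsim 1-R(\lambda-N)$ for every $\lambda\in\mathbb C$, and*
2. *$1,N,N^2$ are linearly independent.*

### Previous work

For $M=B(H)$, Gilfeather [G] treated normal operators without eigenvalues, and Fong and Jiang [FJ] obtained the full characterization. Hsin [H] treated arbitrary finite matrices.

For general factors, the only proof I know is that of [MSY]. It reduces the problem to three spectral projections $p_1,p_2,p_3$ and builds a triangular $3\times 3$ matrix whose $(2,3)$ entry is zero. To make this matrix irreducible, one needs two positive operators, with supports of prescribed sizes, that generate an irreducible subfactor of $p_1Mp_1$.

These operators come from a generation theorem [MSY, Theorem 1.1], whose proof occupies most of Sections 2 and 3 of that paper. That proof proceeds type by type. It uses Wogen's theorem on generators of properly infinite algebras [W], Shen's generator invariant [S], and the scaling formula for that invariant [DSSW]. In type $\mathrm{II}_1$, the application also needs Popa's irreducible hyperfinite subfactor theorem [P].

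### What is new

The contribution of this note is a proof that needs none of those results.

- We put into the $(2,3)$ entry an operator $x$ such that $exf\ne0$ for all nonzero projections $e,f$ in a maximal abelian subalgebra. The other entries then need only force a reducing projection, on two of the three blocks, into that *abelian* algebra. No generators of a factor or subfactor have to be found beforehand.
- We obtain $x$ from a short power series argument that works in every type (Lemma 1).
- We also shorten the remaining steps. The three projections come from compactness of the spectrum, and necessity comes from two direct computations.

From [MSY] we keep the idea of using three projections (Lemma 2.7 there). We also keep the idea of a triangular matrix whose first row contains partial isometries weighted by generators of abelian algebras (Lemmas 4.4 and 4.5 there). We use no result of that paper. Its generation theorem, which has independent interest, is bypassed and is not reproved here.

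### Standard facts

Besides the spectral theorem and polar decomposition, we use the following facts; see [KR, RR].

**(a) Dimension.** There is a countably additive function $d$ from the projections of $M$ to $[0,\infty]$, vanishing exactly at $0$, such that $p\precsim q$ if and only if $d(p)\le d(q)$. It is the trace if $M$ is semifinite, and it equals $\infty$ on all nonzero projections otherwise. Projections of equal dimension are equivalent. Since any two projections are comparable, $eMf\neq\{0\}$ for all nonzero projections $e,f\in M$.

**(b) Separability.** The unit ball of $B(H)$, and hence each of its subsets, is separable and metrizable in the strong operator topology. Every abelian von Neumann algebra on $H$ is generated by one self-adjoint operator [RR, Theorem 7.12]. After adding a scalar, we may take this generator to be positive and invertible.

**(c) Fuglede's theorem.** An operator that commutes with a normal operator commutes with its spectral projections.

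Let $E$ be the spectral measure of $N$. Call a projection $p$ *small* if $d(p)\le d(1-p)$, and call a Borel set $S\subseteq\mathbb C$ small if $E(S)$ is small. Borel subsets of small sets are small.

We have $R(\lambda-N)=1-E(\{\lambda\})$, and a polynomial annihilates $N$ exactly when it vanishes on $\sigma(N)$. So conditions (1) and (2) are respectively equivalent to:

**(1′)** every singleton is small;

**(2′)** $\sigma(N)$ has at least three points.

## 2. Two lemmas

**Lemma 1.** *Let $A$ be an abelian von Neumann subalgebra of $M$. There is $x\in M$ such that $exf\neq0$ for all nonzero projections $e,f\in A$.*

*Proof.* Let $(x_n)_{n\ge0}$ be strongly dense in the unit ball of $M$, and put
$$x(z)=\sum_{n\ge0}z^nx_n\qquad(|z|<1).$$
We claim that $x(t)$ works for some $t\in[0,\frac12]$. If not, choose for each such $t$ nonzero projections $e_t,f_t\in A$ with $e_tx(t)f_t=0$.

By (b), the triples $(t,e_t,f_t)$ form an uncountable separable metrizable space. Hence one of them, say $(s,e_s,f_s)$, is not isolated. Fix unit vectors $\xi\in e_sH$ and $\eta\in f_sH$. Choose $t_k\to s$ with $t_k\ne s$ and
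$$\|\xi-e_{t_k}\xi\|<2^{-k},\qquad \|\eta-f_{t_k}\eta\|<2^{-k}\qquad(k\ge1).$$
Let $e=\bigwedge_k e_{t_k}$ and $f=\bigwedge_k f_{t_k}$. Since the $e_{t_k}$ commute, $1-e_{t_1}\cdots e_{t_m}\le\sum_{k\le m}(1-e_{t_k})$. Letting $m\to\infty$ gives
$$\|\xi-e\xi\|^2\le\sum_{k\ge1}\|\xi-e_{t_k}\xi\|^2<1.$$
Thus $e\ne0$, and likewise $f\neq0$.

The analytic function $z\mapsto ex(z)f$ vanishes at every $t_k$, so it vanishes identically. Hence $ex_nf=0$ for all $n$. By density $eMf=\{0\}$, contradicting (a). ∎

The choice of the $t_k$ is the usual Borel–Cantelli device. In a $\mathrm{II}_1$ factor, Lemma 1 is a bounded counterpart of the familiar fact that $(A\cup JAJ)''$ has a separating vector in $L^2(M)$; compare the left-right measure of a maximal abelian subalgebra in [Mu].

**Lemma 2.** *If (1′) and (2′) hold, then $1=p_1+p_2+p_3$ for some nonzero small spectral projections $p_j$ of $N$.*

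*Proof.* Put $\mu(S)=d(E(S))$. This is a nonzero Borel measure on $\mathbb C$. Fix $\lambda\in\mathbb C$ and let $D_r=\{z:0<|z-\lambda|<r\}$. We first show that some $D_r$ is a union of at most two small sets.

If some $\mu(D_r)$ is finite, then $\mu(D_r)\to0$ as $r\to0$, so $D_r$ is eventually small. Otherwise, continuity of $\mu$ from below lets us choose $r_k\downarrow0$ with $\mu(D_{r_k}\setminus D_{r_{k+1}})\ge1$ for all $k$. The odd-numbered annuli and the even-numbered annuli then split $D_{r_1}$ into two sets of infinite measure, and both of these sets are small.

By (1′), each $\lambda$ therefore has a neighbourhood that is a union of at most three small sets. Since $\sigma(N)$ is compact, it has a finite partition into small sets. By (2′), it also has a partition into three sets of positive measure. Taking the common refinement and discarding null pieces, we get
$$1=p_1+\dots+p_n,\qquad n\ge3,$$
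where the $p_j$ are nonzero small spectral projections.

Choose such a decomposition with $n\geq 3$ least, and order it so that $d(p_1)\ge\dots\ge d(p_n)$. If $n\ge4$, then $d(p_{n-1}+p_n)\le d(p_1+p_2)$, so $p_{n-1}+p_n$ is small. We could then merge the last two terms. Hence $n=3$. ∎

## 3. Sufficiency

Assume (1′) and (2′). Take $p_1,p_2,p_3$ from Lemma 2, ordered so that
$$d(p_3)\le d(p_2)\le d(p_1)\le d(p_2)+d(p_3).$$

**Step 1. Cover $p_1$ by copies of $p_2$ and $p_3$.** Choose $f_2\le p_1$ with $f_2\sim p_2$, taking $f_2=p_1$ if $d(p_2)=\infty$. Then $p_1-f_2\precsim p_3$. This is trivial if $d(p_2)=\infty$; otherwise all three dimensions are finite and it follows by subtraction.

Choose $g\le p_3$ with $g\sim p_1-f_2$. Since $p_3\precsim f_2$, there is also $h\le f_2$ with $h\sim p_3-g$. Then $f_3=(p_1-f_2)+h$ is equivalent to $p_3$. So there are partial isometries $v_2,v_3\in M$ with
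$$v_j^*v_j=p_j,\qquad v_jv_j^*=f_j\quad(j=2,3),\qquad f_2\vee f_3=p_1 .$$

**Step 2. Define the similarity.** Let $A$ be a maximal abelian self-adjoint subalgebra of $M$ containing $p_1,p_2,p_3$. Let $a$ be a positive invertible generator of $A$, and take $x$ from Lemma 1. Put
$$y=v_2a+v_3a+p_2xp_3,\qquad 
X=1+y=\begin{pmatrix}1&v_2a&v_3a\\0&1&p_2xp_3\\0&0&1\end{pmatrix},$$
where the matrix is taken with respect to $1=p_1+p_2+p_3$. Since $y^3=0$, the operator $X$ is invertible. Its inverse $1-y+y^2$ is also upper triangular with identity diagonal.

Let $q\in M$ be a projection commuting with $XNX^{-1}$. We show that $q$ is $0$ or $1$.

**Step 3. The projection $q$ commutes with every entry of $X$.** The operator $b=X^{-1}qX$ commutes with $N$, so it is block diagonal by (c). Hence $q=XbX^{-1}$ is upper triangular with diagonal part $b$. Being self-adjoint, $q$ is block diagonal, and so $q=b$. Thus $q$ commutes with $X$ and with each $p_j$. It therefore commutes with $v_2a$, $v_3a$, $p_2xp_3$, and their adjoints.

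**Step 4. The projection $q$ is trivial.** For $j=2,3$, the projection $q$ commutes with $(v_ja)^*(v_ja)=a^2p_j$. So $qp_j$ commutes with $a^2$, which generates $A$. By maximality of $A$,
$$qp_j\in A\quad\text{and}\quad(1-q)p_j\in A\qquad(j=2,3).$$
Replacing $q$ by $1-q$ if necessary, assume $qp_2\ne0$. Since $q$ commutes with $p_2xp_3$,
$$qp_2\cdot x\cdot(1-q)p_3=0,\qquad (1-q)p_2\cdot x\cdot qp_3=0.$$
By the choice of $x$, the first equation gives $(1-q)p_3=0$. Then $qp_3=p_3\neq0$, and the second equation gives $(1-q)p_2=0$.

Finally, for $j=2,3$,
$$(1-q)v_ja=v_ja\,p_j(1-q)=0.$$
Since $a$ is invertible, $(1-q)f_j=0$. Thus $q\ge f_2\vee f_3=p_1$, and so $q=1$. Therefore $XNX^{-1}$ is irreducible. ∎

## 4. Necessity

Now let $X\in M$ be any invertible operator such that $T=XNX^{-1}$ is irreducible.

**Proof of (1′).** Fix $\lambda$ and put $k=E(\{\lambda\})$. The subspace $\ker(T-\lambda)\cap\ker(T-\lambda)^*$ reduces $T$, and its projection lies in $M$. It is not all of $H$, because scalars are not irreducible when $M\ne\mathbb C1$. So it is zero.

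Hence $(T-\lambda)^*$ is injective on $\ker(T-\lambda)=XkH$. It follows that
$$w=X^*(T-\lambda)^*Xk=(N-\lambda)^*X^*Xk$$
has kernel exactly $(1-k)H$. The second expression shows that $kw=0$. By polar decomposition,
$$k=R(w^*)\sim R(w)\le1-k,$$
so $k$ is small.

**Proof of (2′).** Suppose $\sigma(N)$ has at most two points. Then $T=\alpha+\beta e$ for some scalars $\alpha,\beta$ and some idempotent $e\in M$. By irreducibility, $\{e,e^*\}'\cap M=\mathbb C1$.

We use the classical fact that the square of the difference of two idempotents commutes with both. Explicitly, $c=(e-e^*)^2$ is self-adjoint and satisfies $ec=e-ee^*e=ce$. So $c$ is a scalar. The identities
$$e^*e=e+e^*-ee^*-c,\qquad ee^*e=(1-c)e$$
show that $F=\operatorname{span}\{1,e,e^*,ee^*\}$ is closed under right multiplication by $e$ and $e^*$. Thus $F$ is the unital $*$-algebra generated by $e$, and $F'\cap M=\mathbb C1$.

In particular, $F$ is a finite-dimensional factor, so it is spanned by a system of matrix units $(u_{ij})$ with $\sum_i u_{ii}=1$. Every $m\in M$ can be written as
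$$m=\sum_{i,j}m_{ij}u_{ij},\qquad\text{where}\quad m_{ij}=\sum_l u_{li}\,m\,u_{jl}\in F'\cap M=\mathbb C1.$$
So $M=F$ has dimension at most $4$, contrary to hypothesis. This completes the proof of the theorem. ∎

## 5. Two remarks

1. Steps 3 and 4 apply unchanged to $X=1+\varepsilon y$ for every $\varepsilon\neq0$. The similarity can therefore be taken arbitrarily close to the identity in norm.

2. In Lemma 1 we may take the $x_n$ dense in the self-adjoint part of the unit ball, and then $x$ is self-adjoint. Suppose $A$ is maximal abelian with self-adjoint generator $a$. A projection $q\in M$ commuting with $a+ix$ lies in $A$ and satisfies $qx(1-q)=0$, so it is trivial. Thus Lemma 1 also gives an elementary proof that every factor with separable predual contains an irreducible operator. In type $\mathrm{II}_1$ this fact is usually derived from the existence of an irreducible hyperfinite subfactor, as in [AMSSY].
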